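\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{{\sf P}}
\newcommand{\EE}{{\sf E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Poi}{\mathrm{Poi}}

\begin{document}

\begin{center}
\large{\bf POISSON STRUCTURE OF PROPAGATION FRONT\\
IN CATALYTIC BRANCHING WALK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
We study a supercritical catalytic branching random walk on $\Z^d$ with finitely many catalysts. Bulinskaya (2019) found the limit law of the maximal displacement in a fixed direction, assuming that the jumps have all exponential moments and the offspring numbers satisfy the $L\log L$ condition. We dispense with both assumptions. For an arbitrary jump law and arbitrary offspring laws with finite means, we show that the particles in any set of bounded intensity are approximated in total variation by a Cox process. We deduce necessary and sufficient conditions for the directional maximum to have bounded fluctuations around its linear term, the correct centering when the $L\log L$ condition fails, and the law of the maximum for all subexponential jumps. For light tails and $d\geq2$ we find the limit point process of the whole front. It has no lattice oscillations and, under the $L\log L$ condition, lies $\frac{d-1}{2}\ln t$ beyond the scaled limit shape.

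\vskip0,5cm 2010 {\it AMS classification}: 60J80, 60F05, 60G55, 60G70.
\end{abstract}

\section{Introduction}

In a catalytic branching random walk (CBRW) the particles move on $\Z^d$ and reproduce only at finitely many sites, the catalysts. In the supercritical regime the population grows at an exponential rate $\nu>0$ and spreads over the lattice. Molchanov and Yarovaya \cite{MY} described the spread through the moments of the local particle numbers. Carmona and Hu \cite{CH} proved a strong law for the right-most particle on $\Z$ and, for one catalyst, found its fluctuations. Bulinskaya determined the limit shape of the population on $\Z^d$ in \cite{B18}. In \cite{B19} she obtained the limit law of $M_t(r)-\nu t$, where $M_t(r)$ is the largest inner product of a particle position with a suitably normalized vector $r$. That theorem requires all exponential moments of the jumps and the $L\log L$ condition, and it treats one direction at a time. Jumps with regularly varying tails on $\Z$ were handled by a separate argument in \cite{B21}, again under the $L\log L$ condition.

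More is known for branching Brownian motion with a localized branching rate. The limit law of the maximum was found by Lalley and Sellke \cite{LS} for $d=1$. Nishimori and Shiozawa \cite{NS} found it for the maximal norm in every dimension, with a logarithmic correction proportional to $d-1$. Mixed Poisson limits near the front were proved by Bocharov \cite{Bo} for a point catalyst, by Nishimori \cite{Ni} for $d\leq2$, and recently by Hebbar and Koralov \cite{HK} for binary branching in every dimension. Shiozawa \cite{Sh} treated the maximum for symmetric stable motion. These works concern a particular motion and offspring numbers with at least two moments.

Our aim is to describe the front of CBRW with no assumption on the jumps and only finite offspring means. Theorem~\ref{T1} does so: in any set of bounded intensity the particles asymptotically form a Cox process. Questions about extremes are thereby reduced to estimates of one deterministic measure. Theorem~\ref{T2} gives the exact range of validity of the main result of \cite{B19} and extends it to all offspring laws with finite means. Theorem~\ref{T3} describes the front in all directions at once.

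It is worth comparing the logarithmic terms with \cite{B19}, where none appears. They arise here for two reasons. Maximizing over directions advances the front, as it does in \cite{NS}. Failure of the $L\log L$ condition delays it, by an amount which may be logarithmic or a power of $t$.

We do not use the moment computations of \cite{Bo,HK,Ni}, since second moments may be infinite. Instead we regard departures from the catalysts as a marked point process and compare its compensator with a conditionally deterministic one. This way of obtaining Poisson approximations goes back to Brown \cite{Br}. The norming of the population follows the classical Seneta--Heyde scheme of backward iteration (see \cite{BK,Ho,RSZ}), and we prove the version that we need. Lemma~\ref{L4} is a weighted form of the Ney--Spitzer asymptotics of the Green function \cite{NeSp}.

Section~\ref{s2} describes the model and states the results. Section~\ref{s3} contains the proofs, first for general sets, then for half-spaces, and finally for the whole front.

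\section{Description of CBRW and main results}\label{s2}

Let $S=\{S(t),t\geq0\}$ be an irreducible Markov chain on $\Z^d$ whose generator $Q=(q(x,y))$ satisfies
\begin{equation}\label{c1}
q(x,y)=q(0,y-x),\qquad\sum_yq(x,y)=0,\qquad q:=-q(0,0)\in(0,\infty).
\end{equation}
Denote by $Y$ a jump of $S$, and let $W=\{w_1,\ldots,w_N\}$ be the set of catalysts. The process starts from one particle, and $\PP_x$ refers to the starting point $x$ of CBRW or of $S$. Outside $W$ a particle moves as $S$. At $w_k$ it waits an exponential time with parameter $\beta_k=q/(1-\alpha_k)$, where $0\leq\alpha_k<1$. Then it jumps as $S$ does with probability $1-\alpha_k$. Otherwise it is replaced by $\xi_k$ particles at $w_k$, which evolve independently by the same rules. Thus each particle moves as $S$ and branches at rate $b(x)$, where $b(w_k)=\alpha_k\beta_k$ and $b=0$ outside $W$.

Let $Z(t)$ be the set of particles alive at time $t$, let $X^z(t)$ be their positions, and put $\eta_t:=\sum_{z\in Z(t)}\delta_{X^z(t)}$. For a measure $\eta$ and a function $f$ we write $\eta(f):=\sum_x\eta(x)f(x)$. Let $\I$ be the event that $W$ is occupied at arbitrarily large times.

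Our \emph{only standing assumptions} are (\ref{c1}), finiteness of $m_k:=\EE\xi_k$, and supercriticality. The latter means that the Malthusian parameter $\nu:=\lim_{t\to\infty}t^{-1}\ln\EE_x\eta_t(x)$ is positive (see \cite{B15} for the classification). The $L\log L$ condition
\begin{equation}\label{c2}
\EE\,\xi_k\ln^+\xi_k<\infty\quad\mbox{for all }k\mbox{ with }\alpha_k>0
\end{equation}
is assumed only where this is stated.

Put $V(w_k):=b(w_k)(m_k-1)$, $V:=0$ outside $W$, and $L:=Q+V$, so that $\EE_x\eta_t(f)=e^{tL}f(x)$. By Lemma~\ref{L1} below, there are a probability measure $\mu$ and a bounded function $h$, both strictly positive, with $\mu L=\nu\mu$, $Lh=\nu h$ and $\mu(h)=1$. The first equation gives $\sum_{w\in W}\mu(w)V(w)=\nu$ and
$$
\mu(x)=\sum_{w\in W}\mu(w)V(w)G(x-w),\qquad G(x):=\int_0^\infty e^{-\nu s}\PP_0(S(s)=x)\,ds.
$$
Introduce the concave function
$$
D(t):=\sum_{k=1}^Nb(w_k)\mu(w_k)h(w_k)\,\EE\left[\xi_k\min(\nu^{-1}\ln^+\xi_k,\,t)\right],\quad t\geq0.
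$$
It is $o(t)$, and it is bounded if and only if (\ref{c2}) holds.

\begin{proposition}\label{P1}
There are a positive function $n(t)=e^{\nu t}\ell(t)$, $t\in\R$, and a finite random variable $\zeta\geq0$ with the following properties under each $\PP_x$.

\emph{(i)} $\ell(t)=\ell(0)\exp\{-\int_0^t\delta(s)\,ds\}$, where $\delta$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, takes values in $[0,\nu/2]$ and tends to $0$ at infinity. If \emph{(\ref{c2})} holds, then $\ell\equiv1$. Otherwise $-\ln\ell(t)\sim D(t)$ as $t\to\infty$.

\emph{(ii)} Almost surely, $\eta_t(h)/n(t)\to\zeta$ and $\sup_{t\geq0}\eta_t(\Z^d)/n(t)<\infty$. For $w\in W$, one has $\eta_t(w)/n(t)\to\mu(w)\zeta$ in probability.

\emph{(iii)} $\{\zeta>0\}=\I$ almost surely, and $\PP_x(\I)>0$.
\end{proposition}

Set $\varphi(\lambda;x):=\EE_xe^{-\lambda\zeta}$ and $\varphi_\I(\lambda;x):=\EE_x(e^{-\lambda\zeta}\,|\,\I)$. Under (\ref{c2}), $\varphi$ is the limit function of \cite{B19} up to a scaling of $\lambda$.

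Next we define the intensity. Let $\tau:=\inf\{s\geq0:S(s)\in W\}$. For $x\notin W$ put
$$
k^w_s(x):=\sum_{v\notin W}q(w,v)\PP_v(S(s)=x,\tau>s),\qquad k_s:=\sum_{w\in W}\mu(w)k_s^w,
$$
and define a measure $\Lambda_t$ on $\Z^d$ by
$$
\Lambda_t(x):=\int_0^\infty n(t-s)k_s(x)\,ds\quad(x\notin W),\qquad\Lambda_t(w):=n(t)\mu(w)\quad(w\in W).
$$
Solving $\mu L=\nu\mu$ outside $W$ gives $\mu=\int_0^\infty e^{-\nu s}k_s\,ds$ there. Hence
$$
\Lambda_t=e^{\nu t}\mu\quad\mbox{under condition (\ref{c2})}.
$$
Denote by $\Poi(\Lambda)$ the law of the Poisson point process with intensity $\Lambda$.

\begin{theorem}\label{T1}
Let $x\in\Z^d$, let $A_t\subset\Z^d$ be arbitrary non-random sets, and let $t\to\infty$, possibly along a sequence.

\emph{(a)} If $\Lambda_t(A_t)$ is bounded, then for every event $\mathcal{B}\in\sigma(\eta_s,s\geq0)$
$$
\sup_{\mathcal{C}}\Big|\PP_x\big(\mathcal{B},\ \eta_t|_{A_t}\in\mathcal{C}\big)-\EE_x\big[{\bf1}_{\mathcal{B}}\,\Poi(\zeta\Lambda_t|_{A_t})(\mathcal{C})\big]\Big|\to0,
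$$
where the supremum is over all sets $\mathcal{C}$ of finite point configurations.

\emph{(b)} If $\Lambda_t(A_t)\to\infty$, then $\eta_t(A_t)/\Lambda_t(A_t)\to\zeta$ in $\PP_x$-probability.
\end{theorem}

The proofs of Proposition~\ref{P1} and Theorem~\ref{T1} do not use the lattice structure. They apply to any irreducible chain with bounded jump rates on a countable set.

For $r\in\R^d\setminus\{0\}$ let $M_t(r):=\max\{\ip{X^z(t)}{r}:z\in Z(t)\}$, with $\max\varnothing=-\infty$.

\begin{corollary}\label{C1}
For each $x\in\Z^d$, as $t\to\infty$,
\begin{equation}\label{void}
\sup_{A\subset\Z^d}\big|\PP_x(\eta_t(A)=0\,|\,\I)-\varphi_\I(\Lambda_t(A);x)\big|\to0.
\end{equation}
If the law of $\ip{Y}{r}$ is subexponential, then
\begin{equation}\label{subexp}
\sup_{y\in\R}\Big|\PP_x(M_t(r)\leq y\,|\,\I)-\varphi_\I\Big(\frac q\nu\,n(t)\,\PP(\ip{Y}{r}>y);x\Big)\Big|\to0.
\end{equation}
\end{corollary}

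Thus under (\ref{c2}), whatever the jump law, the extremes of CBRW on $\I$ are those of a Poisson sample of mean size $\zeta e^{\nu t}$ from the fixed law $\mu$. Relation (\ref{subexp}) covers the regularly varying tails of \cite{B21}, as well as Weibull-type and lognormal-type tails, and it does not need (\ref{c2}).

We turn to light tails. Put
$$
H(r):=\sum_xq(0,x)\big(e^{\ip{x}{r}}-1\big),\qquad\theta(r):=\sum_xq(0,x)\ip{x}{r}e^{\ip{x}{r}},
$$
where the value $+\infty$ is allowed. If $H(r)=\nu$, then $\theta(r)>\nu$ by strict convexity, and we set
$$
\kappa(r):=\sum_{w\in W}\mu(w)V(w)e^{\ip{w}{r}},\qquad\rho(r):=1-\nu/\theta(r).
$$
The group $\{\ip{x}{r}:x\in\Z^d\}$ is either dense in $\R$ or equal to $r^*\Z$ with $r^*>0$. In the first case put $\chi_r\equiv1$. In the second put $\chi_r(y):=r^*e^{r^*\{y/r^*\}}/(e^{r^*}-1)$, where $\{\cdot\}$ is the fractional part.

\begin{theorem}\label{T2}
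Let $x\in\Z^d$ and $r\neq0$.

\emph{(a)} Suppose that $H(r)=\nu$ and $\theta(r)<\infty$. Then $\kappa(r)>0$, and there is a non-random function $a_t$ such that, for each $y\in\R$,
\begin{equation}\label{main}
\lim_{t\to\infty}\Big(\PP_x(M_t(r)-a_t\leq y)-\varphi\Big(\frac{\kappa(r)}{\theta(r)}\chi_r(a_t+y)e^{-y};x\Big)\Big)=0.
\end{equation}
If \emph{(\ref{c2})} holds, then $a_t=\nu t$. Otherwise $a_t=\nu t-(1+o(1))D(\rho(r)t)$.

\emph{(b)} The variables $M_t(r)-\nu t$ are tight under $\PP_x(\,\cdot\,|\,\I)$, as $t\to\infty$, if and only if $H(r)=\nu$, $\theta(r)<\infty$ and \emph{(\ref{c2})} holds.

\emph{(c)} If distinct vectors $r_1,\ldots,r_j$ satisfy the three conditions in \emph{(b)}, then
$$
\PP_x\big(M_t(r_i)-\nu t\leq y_i,\ i\leq j\big)-\varphi\Big(\sum_{i\leq j}\frac{\kappa(r_i)}{\theta(r_i)}\chi_{r_i}(\nu t+y_i)e^{-y_i};x\Big)\to0.
$$
\end{theorem}

The main theorem of \cite{B19} is the case of part (a) in which (\ref{c2}) holds and $H$ is finite on all of $\R^d$. To illustrate the new centering, take $N=1$ and $\PP(\xi_1>j)\sim c\,j^{-1}(\ln j)^{-1-\gamma}$. Then the delay $\nu t-a_t$ is of order $\ln t$ for $\gamma=1$ and of order $t^{1-\gamma}$ for $0<\gamma<1$.

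For the whole front we assume that
\begin{equation}\label{c3}
d\geq2\quad\mbox{and}\quad H\mbox{ is finite in a neighbourhood of }\{r:H(r)\leq\nu\}.
\end{equation}
The Hessian $H''$ is positive definite. So $\mathcal{R}:=\{H=\nu\}$ is a smooth compact surface of positive curvature surrounding the origin. Put $\|x\|:=\max_{r\in\mathcal{R}}\ip{x}{r}$; this gauge need not be symmetric. For $x\neq0$ the maximum is attained at a single point $r(x)$, which depends smoothly on $x$ and equals $\nabla\|x\|$. The limit shape of the front \cite{B18} is $\mathcal{P}:=\{\|x\|=\nu\}$, and $u(x):=\nu x/\|x\|$ is the radial projection onto it. Let $du$ denote the surface measure on $\mathcal{P}$. With $r=r(u)$, define
$$
\omega(u):=\frac{\kappa(r)}{|r|\sqrt{\Delta(r)}}\Big(\frac{\theta(r)}{2\pi\nu}\Big)^{\frac{d-1}2},\qquad\Delta(r):=\det H''(r)\,\ip{\nabla H(r)}{H''(r)^{-1}\nabla H(r)}.
$$

\begin{theorem}\label{T3}
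Let \emph{(\ref{c3})} hold. There are non-random continuous functions $\hat a_t$ on $\mathcal{P}$ such that, under each $\PP_x$ and for each $y_0\in\R$, the points
$$
\big(u(X^z(t)),\ \|X^z(t)\|-\hat a_t(u(X^z(t)))\big),\qquad z\in Z(t),\ X^z(t)\neq0,
$$
lying in $\mathcal{P}\times(y_0,\infty)$ converge in law to the Cox process with intensity $\zeta\,\omega(u)e^{-y}\,du\,dy$ on that set. If \emph{(\ref{c2})} fails, then uniformly in $u$
$$
\hat a_t(u)=\nu t+\tfrac{d-1}2\ln t-(1+o(1))D(\rho(r(u))t).
$$
If \emph{(\ref{c2})} holds, then $\hat a_t\equiv\nu t+\frac{d-1}2\ln t$, and in particular
$$
\lim_{t\to\infty}\PP_x\Big(\max_{r\in\mathcal{R}}M_t(r)-\nu t-\tfrac{d-1}2\ln t\leq y\Big)=\varphi\Big(e^{-y}\int_{\mathcal{P}}\omega(u)\,du;\,x\Big).
$$
\end{theorem}

For jump laws not covered by (\ref{subexp}) or Theorem~\ref{T2}, the law of the maximum is still given by (\ref{void}), but we do not compute the tail of $\Lambda_t$.

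\section{Proof of the main results}\label{s3}

Below, $c$ and $C$ are positive constants which may change from line to line, and sums in $w$ run over $W$. The first lemma is of Perron--Frobenius type.

\begin{lemm}\label{L1}
The measure $\mu$ and the function $h$ exist. Moreover, for some $\gamma_0>0$ and all bounded $f$ and $t\geq0$,
$$
\|e^{-\nu t}e^{tL}f-\mu(f)h\|_\infty\leq Ce^{-\gamma_0t}\|f\|_\infty.
$$
\end{lemm}
{\sc Proof.} Let $L$ act on row vectors in $l^1(\Z^d)$. The spectrum of $Q$ lies in the disc $|z+q|\leq q$, and $V$ has finite rank. By the analytic Fredholm theorem, the spectrum of $L$ outside this disc consists of poles of the resolvent. Let $\nu'$ be the largest real part of a spectral point. Then $\nu'\geq\nu>0$. For large $c$ the operator $L+c$ is positive, so its spectral radius belongs to its spectrum. Hence $\nu'$ is a pole, and the rest of the spectrum lies in a half-plane ${\rm Re}\,z<\nu'-\gamma_0$.

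The leading Laurent coefficient at $\nu'$ is a non-zero non-negative matrix. Its rows and columns provide eigenvectors $\mu\in l^1$ and $h\in l^\infty$. They are strictly positive by irreducibility, and we normalize them as stated. The transition function $e^{-\nu't}e^{tL}(x,y)h(y)/h(x)$ is irreducible and has the invariant probability $\mu h$. Therefore $e^{-\nu't}e^{tL}(x,y)\to h(x)\mu(y)$. It follows that $\nu'=\nu$ and that the pole is simple, with residue $h(x)\mu(y)$. The estimate follows from the location of the remaining spectrum. $\square$

\vskip0.2cm
\noindent\emph{Proof of Proposition~\emph{\ref{P1}}.} For $\psi:\Z^d\to[0,1]$ put $\Phi_s\psi(x):=1-\EE_x\prod_{z\in Z(s)}(1-\psi(X^z(s)))$. The function $u_s=\Phi_s\psi$ solves the backward equation
\begin{equation}\label{back}
\partial_su_s(x)=Lu_s(x)-u_s(x)g(x,u_s(x)),
\end{equation}
where $g=0$ outside $W$ and $g(w_k,u):=b(w_k)\EE\sum_{j=1}^{\xi_k-1}(1-(1-u)^j)$. As $u\downarrow0$, $g(w,u)$ decreases to $0$. Put $C_0:=1/\min_W\mu$, and choose $c_0\in(0,1/C_0)$ with $\max_wg(w,C_0c_0)\leq\nu/2$. Since $u_s(w)\leq C_0\mu(u_s)$, equation (\ref{back}) gives
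\begin{equation}\label{ode}
\tfrac\nu2\mu(u_s)\leq\partial_s\mu(u_s)\leq\nu\mu(u_s)\quad\mbox{whenever}\quad\mu(u_s)\leq c_0.
\end{equation}

\emph{Step 1: the norming.} Fix $T>0$ and start from a constant function $\lambda$. By (\ref{ode}), $\mu(u_s)$ cannot cross the level $c_0$ downwards. By continuity in $\lambda$, some $\lambda\in(0,c_0]$ gives $\mu(u_T)=c_0$, and then $\mu(u_s)$ increases on $[0,T]$. Stopping the walk at $\tau$ we get
$$
u_s(x)=\EE_x[u_{s-\tau}(S(\tau));\tau\leq s]+\lambda\PP_x(\tau>s)\leq C_0\mu(u_s).
$$
The functions $t\mapsto u_{T-t}(x)$ are uniformly Lipschitz. Along a sequence $T\to\infty$ they converge, for all $x$, to functions $\psi_t(x)$, $t\geq0$. With $c(t):=\mu(\psi_t)$, bounded convergence yields
$$
\psi_t=\Phi_s\psi_{t+s},\qquad\|\psi_t\|_\infty\leq C_0c(t),\qquad c(0)=c_0,\qquad c(t)\leq c_0e^{-\nu t/2}.
$$
By (\ref{back}), $c'=-(\nu-\delta)c$, where
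\begin{equation}\label{delta}
\delta(t):=\sum_w\mu(w)\frac{\psi_t(w)}{c(t)}\,g(w,\psi_t(w))\in[0,\nu/2],\qquad\delta(t)\to0.
\end{equation}
Put $n(t):=1/c(t)$ for $t\geq0$, and $\ell(t):=\ell(0)$ for $t<0$. For fixed $s$ and $t\to\infty$, Duhamel's formula for (\ref{back}) gives $\psi_t=e^{sL}\psi_{t+s}+o(c(t))$ in the uniform norm. Also $e^{\nu s}c(t+s)/c(t)\to1$. Applying Lemma~\ref{L1} and then letting $s\to\infty$, we obtain
\begin{equation}\label{psih}
\|\psi_t/c(t)-h\|_\infty\to0.
\end{equation}

\emph{Step 2: the limit $\zeta$.} The bounded martingale $\prod_z(1-\psi_t(X^z(t)))$ converges a.s. Denote its limit by $e^{-\zeta}$, where $\zeta\in[0,\infty]$. Then $\eta_t(\psi_t)\to\zeta$ a.s. and $\EE_xe^{-\zeta}=1-\psi_0(x)$.

Let $\zeta^*:=\limsup_tc(t)\eta_t(W)$. By (\ref{psih}), $\zeta^*\leq C\zeta$. Let $\Xi(t)$ be the number of jumps made from sites of $W$ up to time $t$. It is a unit Poisson process evaluated at a time not exceeding $q\int_0^t\eta_s(W)\,ds$. Moreover, $\eta_t(\Z^d)\leq\eta_t(W)+\Xi(t)+1$ and $\int_0^tn(s)\,ds\leq2n(t)/\nu$. Hence a.s.
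\begin{equation}\label{total}
\zeta/C_0\leq\limsup_{t\to\infty}c(t)\eta_t(\Z^d)\leq C\zeta^*.
\end{equation}
So $\{\zeta=\infty\}=\{\zeta^*=\infty\}$ a.s. The latter event occurs if and only if it occurs for the progeny of one of the particles alive at time $s$. Therefore $p(x):=\PP_x(\zeta=\infty)$ satisfies $\Phi_sp=p$. Since $p\leq\psi_0$, we have $\mu(p)\leq c_0$, and (\ref{ode}) forces $p=0$. Now (\ref{psih}) and (\ref{total}) give both almost sure assertions of (ii).

\emph{Step 3: local particle numbers.} Fix $w\in W$ and $s>0$. Given the past up to time $t$, the variable $\eta_{t+s}(w)$ is a sum of $\eta_t(\Z^d)$ independent terms. All are stochastically dominated by one integrable variable. Indeed, one may take the size at time $s$ of the process in which each particle adds $\sum_k\xi_k$ new ones at rate $\sum_kb(w_k)$. As $c(t)\eta_t(\Z^d)$ is a.s. bounded, truncation and Chebyshev's inequality show that
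$$
c(t)\big(\eta_{t+s}(w)-\eta_t(e^{sL}{\bf1}_w)\big)\to0\quad\mbox{in probability}.
$$
By Lemma~\ref{L1}, $|e^{-\nu s}\eta_t(e^{sL}{\bf1}_w)-\mu(w)\eta_t(h)|\leq Ce^{-\gamma_0s}\eta_t(\Z^d)$. Letting $t\to\infty$ and then $s\to\infty$ completes the proof of (ii).

In particular, $\zeta=0$ a.s. outside $\I$. By irreducibility, $\PP_x(\zeta>0)\geq\psi_0(x)>0$ for all $x$. On $\{\eta_t(W)>0\}$, the conditional probability of $\{\zeta>0\}$ given the past is at least $\min_w\PP_w(\zeta>0)$. L\'evy's zero-one law now gives (iii).

\emph{Step 4: the behaviour of $\ell$.} We have $1-e^{-ju}\leq1-(1-u)^j\leq\min(1,ju)$. Hence, uniformly in $j\geq1$ and $a\geq0$,
$$
\int_{e^{-a}}^1(1-(1-u)^j)\frac{du}u=\min(\ln j,a)+O(1).
$$
Summing over $j<\xi_k$ we find, for fixed $\gamma>0$,
$$
\int_0^tg(w_k,e^{-\gamma s})\,ds=b(w_k)\EE\left[\xi_k\min(\gamma^{-1}\ln^+\xi_k,t)\right]+O(1).
$$
By (\ref{psih}), $\psi_s(w)=e^{-(\nu+o(1))s}$. Use the monotonicity of $g$, with $\gamma$ on either side of $\nu$, in (\ref{delta}). This gives $\int_0^t\delta(s)\,ds=(1+o(1))D(t)+O(1)$, which proves (i) when (\ref{c2}) fails. When (\ref{c2}) holds, $\ell(\infty)>0$, and we replace $n(t)$ by $e^{\nu t}$ and $\zeta$ by $\ell(\infty)\zeta$. $\square$

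\vskip0.2cm
We shall often use the following consequences of (i), valid for $t\in\R$ and $s\geq0$:
\begin{equation}\label{nreg}
e^{-\nu s}\leq n(t-s)/n(t)\leq e^{-\nu s/2},\qquad\lim_{t\to\infty}n(t-s)/n(t)=e^{-\nu s}.
\end{equation}

\noindent\emph{Proof of Theorem~\emph{\ref{T1}}.} \emph{Step 1: a coupling.} For each $w\in W$ take an independent Poisson random measure of points $(s,u,\gamma)$, where $s,u>0$ and $\gamma$ is a path. Let its intensity be $ds\,du\sum_{v\neq w}q(w,v)\PP_v(S\in d\gamma)$. Call a point \emph{used} if $u\leq\eta_{s-}(w)$. At a used point one particle leaves $w$ at time $s$ and follows $\gamma$ until this path is first in $W$. Branchings are driven by further independent Poisson measures, and the initial particle follows an independent path until it is first in $W$. This constructs the process $(\eta_t)$. Let $\mathcal{G}_s$ be generated by the initial path and all points with time coordinate at most $s$, including their entire paths. The process $\eta_{s-}$ is predictable for this filtration.

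Fix $t>T$ and $A\subset\Z^d\setminus W$. Call a point \emph{successful} if $s\leq t$, the path $\gamma$ avoids $W$ on $[0,t-s]$, and $\gamma(t-s)\in A$. Apart from the initial particle before it reaches $W$, the configuration $\eta_t|_A$ consists of the positions $\gamma(t-s)$ of the used successful points.

Put $\zeta_T:=\eta_T(h)/n(T)$. Let $\hat\eta$ consist of the positions $\gamma(t-s)$ of the successful points with $s>T$ and $u\leq\zeta_T\mu(w)n(s)$. Given $\mathcal{G}_T$, it is a Poisson process with intensity $\zeta_T\Lambda_t^T|_A$, where $\Lambda^T_t:=\int_T^tn(s)k_{t-s}\,ds$.

Let $\mathcal{D}$ count the successful points with $s>T$ for which exactly one of the inequalities $u\leq\eta_{s-}(w)$ and $u\leq\zeta_T\mu(w)n(s)$ holds. The compensator of this count has terminal value
$$
\mathcal{K}=\sum_w\int_T^t\Big|\frac{\eta_s(w)}{\mu(w)n(s)}-\zeta_T\Big|\,\mu(w)n(s)k^w_{t-s}(A)\,ds.
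$$
The total weight multiplying the absolute value is at most $\Lambda_t(A)$. By Proposition~\ref{P1}(ii), the absolute value is bounded for all $s,T$ by an a.s. finite variable $K^*$, and it tends to $0$ in probability as $s,T\to\infty$. Bounded convergence gives $\EE_x[\mathcal{K};K^*\leq K]\leq\Lambda_t(A)\,o(1)$ for each $K$, as $T\to\infty$, uniformly in $t$ and $A$. Lenglart's inequality \cite[Lemma~I.3.30]{JS} states that $\PP(\mathcal{D}\geq a)\leq a'/a+\PP(\mathcal{K}\geq a')$ for $a,a'>0$. Consequently, for each $\varepsilon>0$,
\begin{equation}\label{disc}
\lim_{T\to\infty}\sup_{t>T,\,A}\PP_x\big(\mathcal{D}>\varepsilon\Lambda_t(A)\big)=0.
\end{equation}

\emph{Step 2: proof of} (b). Sites of $W$ are covered by Proposition~\ref{P1}(ii). For $A=A_t\setminus W$ we have $|\eta_t(A)-\hat\eta(A)|\leq\mathcal{D}+\Xi(T)+1$ and $0\leq\Lambda_t(A)-\Lambda_t^T(A)\leq q\int_{-\infty}^Tn(s)\,ds$. The conditional variance of $\hat\eta(A)$ is at most $\zeta_T\Lambda_t(A)$. Divide by $\Lambda_t(A_t)$, let $t\to\infty$ and then $T\to\infty$, and use (\ref{disc}).

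\emph{Step 3: proof of} (a). Let $\Lambda_t(A_t)\leq K$. Then $A_t\cap W=\varnothing$ for large $t$. We claim that early departures are negligible, in the sense that
\begin{equation}\label{early}
k_{t-s}(A_t)\to0\quad\mbox{for each fixed }s\in\R.
\end{equation}
Condition on the number of steps of the chain with transition matrix ${\rm Id}+Q/q$. This gives $\PP_v(S(u)\in A,\tau>u)=\sum_je^{-qu}(qu)^jp_j/j!$, where the numbers $p_j\in[0,1]$ do not depend on $u$. The total variation distance between the Poisson laws with means $qt$ and $q(t-s)$ tends to $0$. Hence $\sup_A|k_{t-s}(A)-k_t(A)|\to0$, locally uniformly in $s$. Therefore, for every fixed $T$,
$$
K\geq\int_0^Tn(s)k_{t-s}(A_t)\,ds=(k_t(A_t)+o(1))\int_0^Tn(s)\,ds.
$$
Since $T$ is arbitrary, $k_t(A_t)\to0$, and (\ref{early}) follows.

Fix $T$. By (\ref{early}) and dominated convergence, $\Lambda_t(A_t)-\Lambda_t^T(A_t)\to0$. Likewise, the expected number $\sum_w\int_0^T\EE_x\eta_s(w)\,k^w_{t-s}(A_t)\,ds$ of used successful points with $s\leq T$ tends to $0$. If $x\notin W$, then $k_1(x)>0$ by irreducibility, and
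$$
\PP_x(S(t)\in A_t,\tau>t)\leq k_{t+1}(A_t)/k_1(x)\to0.
$$
Together with (\ref{disc}), this shows that $\lim_{T\to\infty}\limsup_{t\to\infty}\PP_x(\eta_t|_{A_t}\neq\hat\eta)=0$.

The total variation distance between two Poisson laws is at most the $l^1$-distance of their intensities. For $\zeta_T\Lambda_t^T|_{A_t}$ and $\zeta\Lambda_t|_{A_t}$ the latter is at most $K|\zeta_T-\zeta|+\zeta\,o(1)$. Conditioning on $\mathcal{G}_T$ and letting $t\to\infty$ and then $T\to\infty$, we obtain (a) for $\mathcal{B}\in\bigcup_T\mathcal{G}_T$. A general $\mathcal{B}$ is approximated in probability by such events. $\square$

\vskip0.2cm
To estimate $\Lambda_t$ we remove the taboo. Put $\Gamma_t(A):=\int_0^\infty n(t-s)\PP_0(S(s)\in A)\,ds$. We have $\PP_0(S(s+1)\in A)\geq\PP_0(S(1)=v)\PP_0(S(s)\in A-v)$. So (\ref{nreg}) gives
\begin{equation}\label{harnack}
\Gamma_t(A-v)\leq C_v\Gamma_t(A)\quad\mbox{for all }t,\ A\mbox{ and }v\in\Z^d.
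\end{equation}

\begin{lemm}\label{L2}
There are bounded functions $\sigma_t(w)$, $t\in\R$, with $\sigma_t(w)\to\mu(w)V(w)$ as $t\to\infty$, such that
\begin{equation}\label{free}
\Lambda_t(A)=\sum_w\int_0^\infty n(t-s)\sigma_{t-s}(w)\PP_0(S(s)\in A-w)\,ds.
\end{equation}
Moreover, $c\,\Gamma_t\leq\Lambda_t\leq C\,\Gamma_t$ for all $t$.
\end{lemm}
{\sc Proof.} By (\ref{nreg}), $\Lambda_t/n(t)$ is bounded in $l^1$ and tends to $\mu$ as $t\to\infty$. The forward equation for the killed walk gives $\partial_t\Lambda_t=\Lambda_tQ$ outside $W$. On $W$ we have $\partial_t\Lambda_t=\Lambda_tQ+n(t)\sigma_t$ for $t\neq0$, where
$$
\sigma_t(w):=(\nu-\delta(t))\mu(w)-(\Lambda_tQ)(w)/n(t)\to\nu\mu(w)-(\mu Q)(w)=\mu(w)V(w).
$$
Variation of constants from time $-\infty$ yields (\ref{free}). The upper bound then follows from (\ref{harnack}).

For $x\notin W$, decomposition at the last exit from $W$ gives
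$$
\PP_{w_1}(S(s)=x)=\sum_w\int_0^s\PP_{w_1}(S(s-u)=w)k^w_u(x)\,du\leq C\int_0^sk_u(x)\,du.
$$
Since $\int_u^\infty n(t-s)\,ds\leq2n(t-u)/\nu$, we get $\Gamma_t(x-w_1)\leq C\Lambda_t(x)$. This inequality also holds for $x\in W$, and (\ref{harnack}) gives the lower bound. $\square$

\vskip0.2cm
For fixed $r$, write $R(s):=\ip{S(s)}{r}$. Let $\Lambda_t[y]$, $\Gamma_t[y]$ and $G[y]$ be the masses of the half-space $\{x:\ip{x}{r}>y\}$.

\vskip0.2cm
\noindent\emph{Proof of Corollary~\emph{\ref{C1}}.} It suffices to prove (\ref{void}) along sequences $(t,A_t)$ for which $\Lambda_t(A_t)$ converges in $[0,\infty]$. For a finite limit use Theorem~\ref{T1}(a) with $\mathcal{B}=\I$. For an infinite one use Theorem~\ref{T1}(b) and Proposition~\ref{P1}(iii).

Let $\bar F(y):=\PP(\ip{Y}{r}>y)$ be subexponential. We use three standard facts \cite[Ch.~3]{FKZ}. First, $\bar F(y+a)\sim\bar F(y)$ for fixed $a$. Second, the tail of a sum of $j$ independent copies is asymptotic to $j\bar F(y)$. Third, that tail is at most $C_\varepsilon(1+\varepsilon)^j\bar F(y)$ for every $\varepsilon>0$. Hence $\PP_0(R(s)>y-\ip{w}{r})/\bar F(y)$ tends to $qs$ as $y\to\infty$ and is bounded by $Ce^{\nu s/4}$. By (\ref{free}), (\ref{nreg}) and dominated convergence, as $t,y\to\infty$,
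$$
\frac{\Lambda_t[y]}{n(t)\bar F(y)}\to\sum_w\mu(w)V(w)\int_0^\infty qse^{-\nu s}\,ds=\frac q\nu.
$$
If $y$ stays bounded above, both $\Lambda_t[y]$ and $n(t)\bar F(y)$ tend to infinity. Thus (\ref{subexp}) follows from (\ref{void}). $\square$

\begin{lemm}\label{L3}
Let $H(r)=\nu$ and $\theta=\theta(r)<\infty$. Then $\kappa(r)>0$. There are non-decreasing right-continuous functions $y\mapsto\ell_t(y)\in[\ell(t),\ell(0)]$ such that, for every $y=y(t)=\nu t+o(t)$ and every fixed $a\in\R$,
$$
\Lambda_t[y]\sim\frac{\kappa(r)}\theta\chi_r(y)e^{\nu t-y}\ell_t(y),\qquad\ell_t(y+a)\sim\ell_t(y).
$$
If \emph{(\ref{c2})} fails, then $-\ln\ell_t(y)\sim D(\rho(r)t)$.
\end{lemm}
{\sc Proof.} Under the law $\tilde\PP$ with density $e^{R(s)-\nu s}$ relative to $\PP_0$ on $[0,s]$, the process $R$ is compound Poisson with $\tilde\EE R(1)=\theta$. With $f(v):=e^{-v}{\bf1}\{v>0\}$, we have
$$
\Gamma_t[y]=e^{\nu t-y}J_t(y),\qquad J_t(y):=\int_0^\infty\ell(t-s)\tilde\EE f(R(s)-y)\,ds.
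$$
For $0<\gamma<1$,
$$
\tilde\EE e^{-\gamma(R(s)-y)}=\exp\{\gamma y-s(\nu-H((1-\gamma)r))\},
$$
and $(\nu-H((1-\gamma)r))/\gamma\to\theta$ as $\gamma\to0$. Choosing $\gamma$ small we get, for each $\varepsilon>0$ and some $c>0$,
\begin{equation}\label{late}
\int_{(\nu/\theta+\varepsilon)t}^\infty\big(\tilde\EE f(R(s)-y-a)+\tilde\PP(R(s)\leq y)\big)\,ds=O(e^{-ct}).
\end{equation}
Recall that $\nu/\theta<1$ and $\ell(t)=e^{-o(t)}$. Also $J_t(y+a)\leq C_aJ_t(y)$ by (\ref{harnack}). Splitting the integral below at $(\nu/\theta+\varepsilon)t$, we see that for any bounded function $\epsilon(\cdot)$ vanishing at $+\infty$,
\begin{equation}\label{negl}
\int_0^\infty|\epsilon(t-s)|\ell(t-s)\tilde\EE f(R(s)-y-a)\,ds=o(J_t(y)+\ell(t)).
\end{equation}

Put $U(v):=\int_0^\infty\tilde\EE f(R(s)-v)\,ds$. Apply the key renewal theorem for random walks with finite positive mean \cite[Ch.~XI, \S9]{Fe} to the jump chain of $R$. As $v\to\infty$, it gives $U(v)\to\theta^{-1}\int f$ in the non-lattice case and $U(v)-\theta^{-1}r^*\sum_jf(jr^*-v)\to0$ in the lattice case. In both cases $U(v)-\chi_r(v)/\theta\to0$. Moreover, $U(v)\leq e^v/\nu$, since $\tilde\EE e^{-R(s)}=e^{-\nu s}$. So for each $\varepsilon>0$ there are $B$ and $C_\varepsilon$ with
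\begin{equation}\label{ren}
|U(v)-\theta^{-1}\chi_r(v){\bf1}\{v\geq0\}|\leq\varepsilon{\bf1}\{v\geq0\}+C_\varepsilon f(B-v),\qquad v\in\R.
\end{equation}
Write $\ell(t-s)=\ell(t)+\int_0^s\delta(t-u)\ell(t-u)\,du$. The Markov property then gives
$$
J_t(y)=\ell(t)U(y)+\int_0^\infty\delta(t-s)\ell(t-s)\tilde\EE U(y-R(s))\,ds.
$$
Accordingly, define
$$
\ell_t(y):=\ell(t)+\int_0^\infty\delta(t-s)\ell(t-s)\tilde\PP(R(s)\leq y)\,ds\in[\ell(t),\ell(0)].
$$
Note that $\chi_r(y-R(s))=\chi_r(y)$. By (\ref{ren}), and (\ref{negl}) with $\epsilon=\delta$ and $a=-B$,
$$
|J_t(y)-\theta^{-1}\chi_r(y)\ell_t(y)|\leq\varepsilon\ell_t(y)+o(J_t(y)+\ell(t)).
$$
Since $\chi_r$ is bounded away from $0$ and $\infty$, it follows that $J_t(y)\sim\theta^{-1}\chi_r(y)\ell_t(y)$.

For $a>0$ we have ${\bf1}\{0<v\leq a\}\leq e^af(v)$. So (\ref{negl}) gives $\ell_t(y+a)\sim\ell_t(y)$. The case $a<0$ follows by shifting $y$. Now use (\ref{free}), and (\ref{negl}) with $\epsilon(u)=\sigma_u(w)-\mu(w)V(w)$, to get
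\begin{eqnarray*}
e^{y-\nu t}\Lambda_t[y]&=&\sum_w\mu(w)V(w)e^{\ip{w}{r}}J_t(y-\ip{w}{r})+o(\ell_t(y))\\
&=&\big(\kappa(r)\theta^{-1}\chi_r(y)+o(1)\big)\ell_t(y).
\end{eqnarray*}
The inequality $\Lambda_t\geq c\,\Gamma_t$ shows that $\kappa(r)>0$.

Finally, by the law of large numbers, $\tilde\PP(R(s)\leq y)\to1$ uniformly in $s\leq(\nu/\theta-\varepsilon)t$. Together with (\ref{late}) this gives
$$
(1-o(1))\,\ell((\rho(r)+\varepsilon)t)\leq\ell_t(y)\leq\ell((\rho(r)-\varepsilon)t)+O(e^{-ct}).
$$
The last assertion now follows from Proposition~\ref{P1}(i) and the concavity of $D$. $\square$

\vskip0.2cm
\noindent\emph{Proof of Theorem~\emph{\ref{T2}}.} (a) Let $a_t:=\inf\{y:y-\nu t\geq\ln\ell_t(y)\}$. The function $y-\ln\ell_t(y)$ is right-continuous and has only downward jumps. Hence $a_t=\nu t+\ln\ell_t(a_t)=\nu t+o(t)$. Lemma~\ref{L3} gives the stated form of $a_t$, and also
$$
\Lambda_t[a_t+y]\sim\kappa(r)\theta(r)^{-1}\chi_r(a_t+y)e^{-y}.
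$$
Theorem~\ref{T1}(a) yields (\ref{main}). By (\ref{void}), $M_t(r)-a_t$ is tight under $\PP_x(\,\cdot\,|\,\I)$.

(b) Sufficiency has just been shown. Suppose that $M_t(r)-\nu t$ is tight given $\I$. By (\ref{void}) there is $B$ such that $\Lambda_t[\nu t+B]\leq1\leq\Lambda_t[\nu t-B]$ for large $t$. Lemma~\ref{L2} gives $c\,\ell(t)e^{\nu t}G[y]\leq\Lambda_t[y]\leq Ce^{\nu t}G[y]$. Hence $ce^{-y}\leq G[y]\leq e^{-y+o(y)}$ as $y\to\infty$. For $0<\gamma<1$ consider
$$
\int_\R\gamma e^{\gamma y}G[y]\,dy=\int_0^\infty e^{-s(\nu-H(\gamma r))}\,ds.
$$
The left-hand side is finite, and it is at least $c/(1-\gamma)$ for $\gamma$ near $1$. Thus $0<\nu-H(\gamma r)\leq C(1-\gamma)$ for such $\gamma$. Letting $\gamma\uparrow1$ we get $H(r)=\nu$ and $\theta(r)\leq C$. Now part (a) applies, so $a_t-\nu t$ is bounded. Therefore $D$ is bounded, which is (\ref{c2}).

(c) The intersection of the half-spaces for $r_i$ and $r_{i'}$ lies in $\{x:\ip{x}{\bar r}>\nu t-C\}$, where $\bar r=(r_i+r_{i'})/2$. By strict convexity $H(\bar r)<\nu$, so $\sum_xG(x)e^{\ip{x}{\bar r}}<\infty$. Since $\Lambda_t\leq Ce^{\nu t}G$, the intersection has mass $o(1)$. It remains to apply Theorem~\ref{T1}(a) to the union of the half-spaces. $\square$

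\vskip0.2cm
From now on we assume (\ref{c3}). For $x\neq0$ put $s_x:=\|x\|/\theta(r(x))$, so that $x=s_x\nabla H(r(x))$.

\begin{lemm}\label{L4}
There are functions $\hat\ell_t(x)\in[\ell(t),\ell(0)]$, $x\in\R^d\setminus\{0\}$, with the following properties. Let $\varepsilon_t\to0$ and $\mathcal{Z}_t:=\{x\in\R^d:|\,\|x\|-\nu t|\leq\varepsilon_tt\}$. For large $t$, the function $\hat\ell_t$ is $C^1$ on $\mathcal{Z}_t$, and $\nabla\ln\hat\ell_t\to0$ uniformly there. Uniformly in $x\in\mathcal{Z}_t\cap\Z^d$, with $r=r(x)$,
\begin{equation}\label{point}
\Lambda_t(x)\sim\kappa(r)\,\Delta(r)^{-1/2}(2\pi s_x)^{-(d-1)/2}e^{\nu t-\|x\|}\hat\ell_t(x).
\end{equation}
If \emph{(\ref{c2})} fails, then $-\ln\hat\ell_t(x)\sim D(\rho(r(x))t)$ uniformly on $\mathcal{Z}_t$.
\end{lemm}
{\sc Proof.} Let $H^*$ be the Legendre transform of $H$. Chernoff's bound gives $\PP_0(S(s)=x)\leq e^{-sH^*(x/s)}$. Suppose $x=s\nabla H(\lambda)\in\Z^d$, with $\lambda$ in a compact subset of the interior of $\{H<\infty\}$. Fourier inversion gives
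$$
e^{sH^*(x/s)}\PP_0(S(s)=x)=\int_{[-\pi,\pi]^d}e^{s(H(\lambda+i\vartheta)-H(\lambda)-i\ip{\vartheta}{\nabla H(\lambda)})}\frac{d\vartheta}{(2\pi)^d}.
$$
The jumps generate $\Z^d$, so ${\rm Re}\,H(\lambda+i\vartheta)-H(\lambda)\leq-c|\vartheta|^2$. Rescaling $\vartheta$ by $\sqrt s$ we obtain, uniformly as $s\to\infty$,
\begin{equation}\label{llt}
\PP_0(S(s)=x)\sim(2\pi s)^{-d/2}(\det H''(\lambda))^{-1/2}e^{-sH^*(x/s)}.
\end{equation}

Put $s=ps_x$ and $\Psi(x,p):=s(\nu+H^*(x/s))-\|x\|$. This function is convex in $p>0$ and homogeneous of degree one in $x$. Fix a small $\varepsilon_0>0$ with three properties: $(1+2\varepsilon_0)\nu<\min_{\mathcal{R}}\theta$; the function $\Psi$ is smooth for $|p-1|\leq\varepsilon_0$; and (\ref{llt}) applies for these $p$. At $p=1$ we have $\lambda=r$ and
$$
\Psi=\partial_p\Psi=0,\qquad\partial_p^2\Psi=s_x\ip{\nabla H(r)}{H''(r)^{-1}\nabla H(r)}.
$$
Hence $\Psi\geq c\|x\|\min(|p-1|,|p-1|^2)$ for all $p>0$, and $|\nabla_x\Psi|\leq C|p-1|$ for $|p-1|\leq\varepsilon_0$. Define
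$$
\hat\ell_t(x):=\int_{1-\varepsilon_0}^{1+\varepsilon_0}\ell(t-ps_x)e^{-\Psi(x,p)}\,dp\Big/\int_{1-\varepsilon_0}^{1+\varepsilon_0}e^{-\Psi(x,p)}\,dp.
$$
Let $x\in\mathcal{Z}_t$. Then $t-ps_x\geq ct$ in these integrals. Recall that $e^{-o(t)}=\ell(t)\leq\ell(t-s)\leq\ell(0)$ for $s\geq0$. So, for each $\varepsilon>0$, the range $|p-1|>\varepsilon$ contributes an exponentially small fraction to both integrals. By Chernoff's bound and (\ref{llt}), the same holds for the integral defining $\Gamma_t(x)$.

This concentration has three consequences. First, it gives the last assertion of the lemma, as in Lemma~\ref{L3}. Second, differentiation under the integral sign bounds $|\nabla\ln\hat\ell_t|$ by $C\sup_{u\geq ct}\delta(u)$ plus a constant times the averages of $|p-1|$ in the two integrals. All these terms tend to $0$. Third, we may replace the prefactor in (\ref{llt}) by its value at $p=1$. Laplace's method gives $\int e^{-\Psi}dp\sim(2\pi/\partial_p^2\Psi(x,1))^{1/2}$, and we obtain (\ref{point}) for $\Gamma_t(x)$, without the factor $\kappa(r)$.

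Since $\varepsilon_t$ is arbitrary, the same formula holds at $x-w$. It gives $\Gamma_t(x-w)\sim e^{\ip{w}{r}}\Gamma_t(x)$. In (\ref{free}) only the times with $t-s\geq ct$ matter, so $\Lambda_t(x)=(\kappa(r)+o(1))\Gamma_t(x)$. As $\kappa$ is continuous and positive on $\mathcal{R}$, the lemma is proved. $\square$

\vskip0.2cm
\noindent\emph{Proof of Theorem~\emph{\ref{T3}}.} Choose $\varepsilon_t\to0$ with $\varepsilon_tt/(\ln t+|\ln\ell(t)|)\to\infty$. On $\mathcal{Z}_t$ put
$$
\Theta_t(x):=\|x\|-\ln\hat\ell_t(x)-\nu t-\tfrac{d-1}2\ln t.
$$
Then $\nabla\Theta_t=r(x)+o(1)$. For $u\in\mathcal{P}$, the function $a\mapsto\Theta_t(au/\nu)$ has derivative $1+o(1)$. So for large $t$ it has a unique zero $\hat a_t(u)$, which is continuous in $u$. By Lemma~\ref{L4} this zero has the stated form. Uniformly on $\mathcal{Z}_t$ and $\mathcal{Z}_t\cap\Z^d$, respectively,
\begin{equation}\label{Theta}
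\Theta_t(x)=(1+o(1))\big(\|x\|-\hat a_t(u(x))\big),\qquad\Lambda_t(x)\sim\frac{|r(x)|\,\omega(u(x))}{t^{d-1}}e^{-\Theta_t(x)}.
\end{equation}

We claim that the lattice points are equidistributed. Namely, for every continuous compactly supported $F$ on $\mathcal{P}\times\R$,
\begin{equation}\label{equi}
t^{1-d}\sum_{x\in\mathcal{Z}_t\cap\Z^d}F(u(x),\Theta_t(x))\to\int_{\mathcal{P}}\int_\R\frac{F(u,y)}{|r(u)|}\,dy\,du.
\end{equation}
By monotone approximation we may take $F$ smooth. Put $F_t(x):=F(u(x),\Theta_t(x))$ on $\mathcal{Z}_t$ and $F_t:=0$ elsewhere. In the coordinates $x=au/\nu$ we have $dx=(a/\nu)^{d-1}|r(u)|^{-1}du\,da$. Hence $t^{1-d}\int F_t\,dx$ tends to the right-hand side of (\ref{equi}). The functions $F_t$ are uniformly Lipschitz, and a fixed neighbourhood of their support has volume $O(t^{d-1})$. So the periodic functions
$$
v\mapsto t^{1-d}\sum_{x\in\Z^d}F_t(x+v)
$$
are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, it suffices to show that their Fourier coefficients $t^{1-d}\int F_t(x)e^{-2\pi i\ip{k}{x}}dx$ tend to $0$ for $k\in\Z^d\setminus\{0\}$.

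The vector $r(u)$ is parallel to $k$ at just two points of $\mathcal{P}$. As $d\geq2$, these have zero surface measure, so we may assume that $F$ vanishes near them. Let $k^\perp(x)$ be the component of $k$ orthogonal to $r(x)$, and put $e(x):=k^\perp(x)/|k^\perp(x)|^2$. On the support of $F_t$ this field is smooth and homogeneous of degree zero, with $\ip{e}{k}=1$ and $\ip{e}{r(x)}=0$. Since $\nabla\Theta_t=r(x)+o(1)$, we have ${\rm div}(F_te)=o(1)$ uniformly. Integration by parts gives
$$
2\pi i\int F_te^{-2\pi i\ip{k}{x}}dx=\int{\rm div}(F_te)\,e^{-2\pi i\ip{k}{x}}dx=o(t^{d-1}).
$$
This proves (\ref{equi}).

It remains to bound the tails. The number of lattice points of $\mathcal{Z}_t$ with $\Theta_t\in[j,j+1]$ is $O(t^{d-1})$, uniformly in $j$. So (\ref{Theta}) gives $\Lambda_t\{x\in\mathcal{Z}_t:\Theta_t(x)>y\}\leq Ce^{-y}$. Next, stop the martingale $e^{\ip{S(s)}{r(x)}-\nu s}$ at the first visit to $x$. This gives $G(x)\leq e^{-\|x\|}/\nu$. By Lemma~\ref{L2},
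$$
\Lambda_t\{x:\|x\|>(\nu+\varepsilon_t)t\}=O(t^{d-1}e^{-\varepsilon_tt})\to0.
$$

Let $A_t:=\{x\neq0:\|x\|-\hat a_t(u(x))>y_0\}$. By (\ref{Theta}), (\ref{equi}) and these bounds, the image of $\Lambda_t|_{A_t}$ under the map $x\mapsto(u(x),\|x\|-\hat a_t(u(x)))$ converges weakly to $\omega(u)e^{-y}du\,dy$ on $\mathcal{P}\times(y_0,\infty)$. The corresponding Cox processes therefore converge in law, and Theorem~\ref{T1}(a) transfers this convergence to CBRW. The last formula of the theorem is the convergence of void probabilities, since $\max_{r\in\mathcal{R}}M_t(r)=\max_{z\in Z(t)}\|X^z(t)\|$. $\square$

\end{document}
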